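\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\hf}{\hat f}
\newcommand{\hg}{\hat g}
\newcommand{\red}{\mathsf{r}}
\newcommand{\blue}{\mathsf{b}}

\title{Conjugacy in Rearrangement Groups beyond Confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce the conjugacy problem in an arbitrary rearrangement group of a fractal to a matching problem for finite graphs equipped with an automorphism.
We solve the matching problem for reduction-confluent rules, which recovers a theorem of Tarocchi, and for several classes where confluence is not assumed.
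These include the oligomorphic rearrangement groups with tight rules, the groups covered by the $F_\infty$ criterion of Belk and Forrest, and all systems made of $2$-connected graphs.
We also construct a finitely generated rearrangement group of the circle whose conjugacy problem is unsolvable.
\end{abstract}

\maketitle

\section*{Introduction}

Thompson's groups $F$, $T$ and $V$ act on the interval, the circle and the Cantor space by cutting the space into finitely many self-similar pieces and reassembling them.
Belk and Forrest \cite{BF} carried this recipe over to the spaces that arise from a finite graph by repeatedly substituting graphs for edges.
The resulting \textit{rearrangement groups} include the three Thompson groups, groups acting on the Basilica and Airplane Julia sets, the Houghton groups and the topological full groups of edge shifts.

Given two elements of a group, the \textbf{conjugacy problem} asks whether they are conjugate, and the \textbf{conjugacy search problem} asks for a conjugator when there is one.
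Higman \cite{Hig} solved the conjugacy problem in $V$, Guba and Sapir \cite{GS} solved it in diagram groups over semigroups with solvable word problem, and Belk and Matucci \cite{BM} treated $F$, $T$ and $V$ together using strand diagrams.
Tarocchi \cite{T23} extended the last method to rearrangement groups whose rules are \textit{reduction-confluent}, and reached the Airplane group by adding one rule.
He later dispensed with confluence for edge shifts \cite{T25} and for symmetric diagram groups \cite{T26}, two settings in which the pieces are not glued to each other.
In the negative direction, Golan-Polak and Sapir \cite{GPS} found a closed subgroup of $F$ with unsolvable conjugacy problem.
It is a rearrangement group of the interval, but their theorem does not provide finite generation.

In this paper we replace reduction-confluence with a weaker hypothesis, the solvability of the \textit{matching problem} (Definition \ref{DEF matching}).
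Roughly, this problem asks whether two graphs, each with an automorphism, have an equivariant common expansion.
We call the rules \textit{tight} if every replacement graph is connected and neither of its terminals is a cut point, as happens for $F$, $T$, the Basilica, the Airplane, the Vicsek fractal and the Bubble Bath.
The following statement collects Theorems \ref{THM reduction}, \ref{THM confluent}, \ref{THM crossings} and \ref{THM unsolvable}, Corollary \ref{COR classes} and Proposition \ref{PROP linear}.

\medskip
\noindent\textbf{Main Theorem.}
{\itshape Let $\X$ be an expanding replacement system.
If the matching problem of $\X$ is solvable, then so are the conjugacy problem and the conjugacy search problem in the rearrangement group $G_\X$.
This happens in each of the following cases.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The rules are reduction-confluent, or they admit a completion (Definition \ref{DEF completion}).
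\item The rules are tight and $\X$ has bounded crossings (Definition \ref{DEF crossings}). In particular, it suffices that
\begin{itemize}
\item the rules are tight and $G_\X$ has finitely many orbits on quadruples of vertices, or
\item $\X$ satisfies the hypothesis of the Belk--Forrest criterion for type $F_\infty$, or
\item the base graph and all replacement graphs are $2$-connected.
\end{itemize}
\item The replacement graphs are directed paths, and it is decidable whether two directed paths, or two directed cycles, have a common expansion.
\end{enumerate}
On the other hand, there is a finitely generated rearrangement group of the circle that is transitive on vertices and has unsolvable conjugacy problem.}
\medskip

Case (A) contains the general statement of the Main Theorem of \cite{T23}; see Remark \ref{RMK disconnected} for the disconnected examples listed there.
For added rules with at most two terminals and connected interior, it also confirms the expectation of \cite{T23} that a finite confluent completion is enough.
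Case (B) involves no confluence, and appears to be new.
Case (C) is due to Guba and Sapir when the base graph is a path.
It settles, for every base graph, the example left unresolved at the end of \cite{T23}.
The last assertion shows that the hypothesis cannot be dropped even for finitely generated groups, and that quadruples cannot be replaced by single vertices in (B).

We do not use strand diagrams.
However, treating the periodic part of an element separately is the counterpart of the treatment of loops in \cite{GS,T23,T25,T26}.
On the remaining part we use Brin's description of the dynamics of $V$ \cite{Brin}, the idea that a conjugator is determined by its germs \cite{KM}, and a variant of the flow components of \cite{Cent}.
The sources of the ideas behind the unsolvable example are given in Section \ref{SEC unsolvable}.

\subsection*{Organization of the paper}
Section \ref{SEC background} recalls rearrangement groups and states the matching problem;
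Section \ref{SEC reduction} reduces conjugacy to matching;
Section \ref{SEC matching} solves the matching problem in cases (A), (B) and (C);
Section \ref{SEC unsolvable} builds the finitely generated example and ends with some questions.

\section{Rearrangement Groups and Matchings}\label{SEC background}

In this Section we fix our notation (Subsection \ref{SUB systems}), referring to \cite{BF} for details, and we introduce the matching problem (Subsection \ref{SUB matching}).

\subsection{Replacement Systems and Equivalences}\label{SUB systems}

Graphs are finite and directed, have no isolated vertices, and have edges colored by a finite set $\mathrm C$.
We identify a subgraph with its set of edges, and we write $|\Gamma|$ for the number of edges of $\Gamma$.
Maps are composed from right to left.

A \textbf{replacement system} $\X$ consists of a \textbf{base graph} $X_0$ and, for each color $c$, a \textbf{replacement graph} $X_c$ with two distinct \textbf{terminals} $\iota$ and $\tau$.
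We always assume that $\X$ is \textbf{expanding}: each $X_c$ has at least two edges and three vertices, and no edge joins its two terminals.
To expand an edge of color $c$ is to replace it with a copy of $X_c$, attaching $\iota$ to its origin and $\tau$ to its terminus.
The new edges are its \textbf{children}.
An \textbf{expansion} of a graph $\Gamma$ is the result of finitely many such operations.

The edges of the expansions of $\Gamma$ are finite addresses $e_0e_1\cdots e_n$, where $e_0\in\Gamma$ and each later letter selects a child.
Let $\Omega(\Gamma)$ be the Cantor space of infinite addresses.
The \textbf{cell} of a finite address $u$ is the set of infinite addresses with prefix $u$, and its \textbf{length} is that of $u$.
If $u$ and $v$ have the same color, the map $u\omega\mapsto v\omega$ between their cells is called \textbf{canonical}.

For a vertex $x$ of an expansion of $\Gamma$, let $\Omega_x$ be the set of addresses whose sufficiently long prefixes are all incident with $x$.
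These sets are nonempty and closed, and they are pairwise disjoint because $\X$ is expanding.
The limit space is obtained by collapsing each of them to a point.

An \textbf{equivalence} $\Gamma\to\Gamma'$ is a homeomorphism $h\colon\Omega(\Gamma)\to\Omega(\Gamma')$ induced, through canonical maps, by an isomorphism between an expansion of $\Gamma$ and an expansion of $\Gamma'$.
It acts on vertices by $h(\Omega_x)=\Omega_{h(x)}$.
It induces a graph isomorphism on every expansion on whose cells it is canonical.
The \textbf{rearrangement group} $G=G_\X$ is the group of equivalences $X_0\to X_0$.
Its elements are given to our algorithms as isomorphisms between expansions.

Write $\Omega=\Omega(X_0)$.
A clopen set $U\subseteq\Omega$ is the address space of a subgraph of an expansion of $X_0$, so we may speak of equivalences between clopen sets.
The \textbf{boundary} $\partial U$ is the finite set of vertices shared by this subgraph and its complement.
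Equivalently, $x\in\partial U$ when $\Omega_x$ meets both $U$ and $\Omega\setminus U$.

\begin{remark}\label{RMK gluing}
Two equivalences $U\to U'$ and $\Omega\setminus U\to\Omega\setminus U'$ combine into an element of $G$ if and only if they restrict to the same bijection $\partial U\to\partial U'$.
\end{remark}

\subsection{The Matching Problem}\label{SUB matching}

A \textbf{marked graph} is a graph with a set of distinguished vertices, its \textbf{marks}.
Whenever we compare two marked graphs, their marks are identified by a given bijection, and isomorphisms and equivalences must fix the marks.
A \textbf{symmetric graph} $(\Gamma,\varphi)$ is a marked graph with an automorphism $\varphi$ of the underlying graph that permutes the marks.

\begin{definition}\label{DEF matching}
A \textbf{matching} between symmetric graphs $(\Gamma,\varphi)$ and $(\Gamma',\varphi')$ is an equivalence $h\colon\Gamma\to\Gamma'$ that fixes the marks and satisfies $h\varphi=\varphi'h$.
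The \textbf{matching problem} of $\X$ asks whether a matching exists, given that $\Gamma$ and $\Gamma'$ are subgraphs of expansions of $X_0$ marked by their boundaries.
\end{definition}

Every matching is induced by an equivariant isomorphism between invariant expansions.
Indeed, take an expansion on whose cells $h$ is canonical and pass to the common refinement of its $\varphi$-translates.
Note also that a power of $\varphi$ that fixes an edge fixes its cell pointwise.

\section{Reducing Conjugacy to Matching}\label{SEC reduction}

Here $\X$ is an arbitrary expanding replacement system.
We split $\Omega$ into a periodic and a non-periodic part (Subsection \ref{SUB dynamics}), and we show that finitely many candidate conjugators suffice on the second part (Subsection \ref{SUB bounding}).
The algorithm follows in Subsection \ref{SUB algorithm}.

\subsection{Dynamics of a Rearrangement}\label{SUB dynamics}

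\begin{lemma}\label{LEM dynamics}
Given $f\in G$, one can compute a power $\hf=f^N$ with $N\geq1$, a partition $\Omega=P\sqcup Y$ into clopen sets, a finite set $A=A^+\sqcup A^-\subseteq Y$ and pairwise disjoint cells $U_p\subseteq Y$ with $p\in U_p$, for $p\in A$, that have the following properties.
Put $\varepsilon_p=\pm1$ for $p\in A^\pm$ and $U^\pm=\bigcup_{p\in A^\pm}U_p$.
\begin{enumerate}
\item $\hf$ is the identity on $P$.
\item $\hf^{\varepsilon_p}$ fixes $p$ and maps $U_p$ canonically onto a proper subcell of $U_p$.
\item $\hf^j(Y\setminus U^-)\subseteq U^+$ for some $j\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode the edges of $X_0$ and of each $X_c$ by complete binary prefix codes.
This identifies $\Omega$ with the binary Cantor space and $G$ with a subgroup of $V$.
By Brin's revealing pairs \cite[Section 10]{Brin}, a power $\hf$ of $f$ is the identity on a clopen set $P$ and has finitely many fixed points outside $P$, each attracting or repelling, while every other point outside $P$ flows from a repelling point to an attracting one.
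Small cells around these fixed points satisfy (2), and (3) follows by compactness.
All the data are finite and the conditions can be checked, so a search finds them.
\end{proof}

The same data work for every multiple of $N$.
The set $P$ is the interior of the set of periodic points of $f$, and $A^+$ and $A^-$ consist of its attracting and repelling periodic points.
Thus $f$ preserves these sets, and conjugators respect them.

Let $W=Y\setminus A$.
The \textbf{basin} $B_p$ of $p\in A$ is the set of $\omega\in W$ with $\hf^{\varepsilon_pn}(\omega)\to p$.
The basins of $A^+$ partition $W$, and so do those of $A^-$.
The $\hf$-translates of the clopen set $K=U^+\setminus\hf(U^+)$ also partition $W$, and we define the \textbf{clock} $\sigma\colon W\to\mathbb Z$ by $\sigma=n$ on $\hf^n(K)$.
Let $\lambda_p\geq1$ be the length of $\hf^{\varepsilon_p}(U_p)$ minus the length of $U_p$.
Let $d(\omega,p)$ be the length of the longest common prefix of $\omega$ and $p$.

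\begin{lemma}\label{LEM clock}
One can compute an integer $\kappa\geq1$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\sigma(\omega)-\varepsilon_p\,d(\omega,p)/\lambda_p|\leq\kappa$ for all $p\in A$ and $\omega\in U_p\setminus\{p\}$;
\item $|\sigma(f\omega)-\sigma(\omega)|\leq\kappa$ for all $\omega\in W$;
\item if $x$ is a vertex with $\hf(x)\neq x$, then $\Omega_x\subseteq W$ and $\sigma$ varies by at most $\kappa$ on $\Omega_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a clopen subset of $\Omega$ contained in $W$, the clock takes finitely many values, which can be computed.
The expression in (a) is invariant under $\hf^{\varepsilon_p}$, so it suffices to bound it on $U_p\setminus\hf^{\varepsilon_p}(U_p)$.
The expression in (b) is invariant under $\hf$, so it suffices to bound it on $K$.

If $\hf(x)\neq x$, then $\Omega_x$ contains no fixed point of $\hf$, so it lies in $W$.
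After applying a power of $\hf$, we may assume that $\Omega_x$ meets $K$.
Then either $\Omega_x\subseteq K$, or $x$ belongs to the finite set $\partial K$.
In the second case, compactness shows that the cells incident with $x$ in a deep enough expansion lie in $W$, and we compute $\sigma$ on their union.
\end{proof}

\subsection{Bounding a Conjugator}\label{SUB bounding}

Fix $f,g\in G$.
We choose the same $N$ and $\kappa$ for both, write $\hg=g^N$, and denote the data of $g$ with primes.
A \textbf{conjugator} is an $h\in G$ with $hf=gh$.
For $p\in A$, a conjugator maps all small cells around $p$ canonically, adding a constant $\delta_p(h)$ to their lengths.
Note that $\lambda'_{h(p)}=\lambda_p$.

\begin{proposition}\label{PROP bound}
If $f$ and $g$ are conjugate, then some conjugator $h$ satisfies $|\delta_p(h)|\leq\lambda_p\kappa\,(8|A^+|+2)$ for all $p\in A$.
\end{proposition}

\begin{proof}
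We may assume that $Y\neq\emptyset$.
For a conjugator $h$, define
\[ m(\omega)=\sigma'(h\omega)-\sigma(\omega)\qquad(\omega\in W). \]
This function is locally constant and $\hf$-invariant, so it takes finitely many values.
If $\omega$ is close to $p$, then $d(h\omega,hp)=d(\omega,p)+\delta_p(h)$.
By Lemma \ref{LEM clock}(a) and invariance,
\begin{equation}\label{EQ basin}
|m(\omega)-\varepsilon_p\,\delta_p(h)/\lambda_p|\leq2\kappa\qquad\text{for all }\omega\in B_p.
\end{equation}
Hence $m$ varies by at most $4\kappa$ on each basin.
By parts (b) and (c) of the same Lemma, $|m(f\omega)-m(\omega)|\leq2\kappa$, and $m$ varies by at most $2\kappa$ on $\Omega_x$ whenever $\hf(x)\neq x$.

Choose $h$ so that $\max m-\min m$ is minimal.
Composing $h$ with a power of $\hf$, we may assume that $\min m=0$.
We claim that consecutive values of $m$ differ by at most $4\kappa$.

Suppose that $a<a'$ are consecutive values with $a'-a>4\kappa$.
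Then $Z_0=\{\omega\in W: m(\omega)\geq a'\}$ is $f$-invariant, and every basin is contained in $Z_0$ or disjoint from it.
Let $Z$ consist of $Z_0$ and of the points $p\in A$ with $B_p\subseteq Z_0$.
Both $Z$ and $Y\setminus Z$ are open, so $Z$ is clopen.
It is the closure of $Z_0$, so it is $f$-invariant.
If $\hf(x)\neq x$, then $\Omega_x$ cannot meet both $Z$ and its complement.
Thus $\hf$ fixes every vertex of $\partial Z$.
By Remark \ref{RMK gluing}, the map $k$ that equals $\hf^{-1}$ on $Z$ and the identity elsewhere belongs to $G$, and it commutes with $f$.
The function associated with the conjugator $hk$ is $m-1$ on $Z_0$ and $m$ elsewhere.
This contradicts minimality and proves the claim.

The values of $m$ are covered by $|A^+|$ intervals of length $4\kappa$, one for each attracting basin.
The claim gives $0\leq m\leq8\kappa|A^+|$, and \eqref{EQ basin} concludes the proof.
\end{proof}

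\begin{lemma}\label{LEM germs}
The restriction of a conjugator $h$ to $Y$ is determined by the points $h(p)$ and the integers $\delta_p(h)$, for $p\in A$, and can be computed from them.
\end{lemma}

\begin{proof}
Put $q=h(p)$.
Choose cells $V_p\subseteq U_p$ around $p$ and $V'_q\subseteq U'_q$ around $q$ such that the length of $V_q'$ is that of $V_p$ plus $\delta_p(h)$.
For large $j$, the map $h$ sends $\hf^{\varepsilon_pj}(V_p)$ canonically onto $\hg^{\varepsilon_pj}(V'_q)$.
Hence $h=\hg^{-\varepsilon_pj}h\hf^{\varepsilon_pj}$ restricts to the canonical map $V_p\to V'_q$.
Now compute $j$ such that $\hf^j$ maps $Y\setminus\bigcup_{p\in A^-}V_p$ into $\bigcup_{p\in A^+}V_p$.
On the former set, $h=\hg^{-j}h\hf^j$ is known.
\end{proof}

\subsection{The Algorithm}\label{SUB algorithm}

\begin{theorem}\label{THM reduction}
If the matching problem of an expanding replacement system $\X$ is solvable, then the conjugacy problem and the conjugacy search problem of $G_\X$ are solvable.
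\end{theorem}

\begin{proof}
Given $f$ and $g$, proceed as follows.
\begin{enumerate}
\item Compute the data of Lemmas \ref{LEM dynamics} and \ref{LEM clock}.
\item Partition $P$ into cells on which $f,\dots,f^{N}$ are all canonical, and take the common refinement of the translates of this partition.
This presents $P$ as a graph $\Gamma$ on which $f$ acts by an automorphism $\varphi$.
Obtain $(\Gamma',\varphi')$ from $g$ in the same way.
\item Run through all choices of points $h(p)\in A'$ and of integers $\delta_p$ within the bounds of Proposition \ref{PROP bound}.
For each choice, attempt the construction of Lemma \ref{LEM germs}.
Keep the result $h_0$ if it is an equivalence $Y\to Y'$ with $h_0f=gh_0$ and $h_0(\partial Y)=\partial Y'$.
These are finite checks.
\item For each $h_0$ that was kept, use $h_0$ to identify $\partial P=\partial Y$ with $\partial P'=\partial Y'$, and ask whether $(\Gamma,\varphi)$ and $(\Gamma',\varphi')$ admit a matching.
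\end{enumerate}
A matching combines with $h_0$ into a conjugator by Remark \ref{RMK gluing}.
Conversely, the conjugator of Proposition \ref{PROP bound} restricts to one of the maps $h_0$ on $Y$ and to a matching on $P$.
So $f$ and $g$ are conjugate exactly when some answer in step (4) is positive.
In that case a conjugator is found by enumerating $G$.
\end{proof}

\section{Solving the Matching Problem}\label{SEC matching}

After a preliminary Lemma (Subsection \ref{SUB tight}), we solve the matching problem under confluence (Subsection \ref{SUB confluence}), under bounded crossings (Subsection \ref{SUB crossings}) and for rules made of paths (Subsection \ref{SUB linear}).

\subsection{Occurrences and Tight Rules}\label{SUB tight}

Let $L$ be a graph with at most two distinguished vertices, called terminals.
Its \textbf{interior} $L^\circ$ is its topological realization minus the terminals.
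We say that $L$ is \textbf{tight} if it is connected and every component of $L^\circ$ is adjacent to all the terminals.
The rules are tight if every $X_c$ is tight.

Let $r=\max_c|X_c|$.
If the rules are tight, expanding an edge of $X_c$ does not change the components of its interior.
Hence every expansion of a single edge is tight, and its interior has at most $r$ components.

An \textbf{occurrence} of $L$ in a marked graph is a morphism from $L$ that is injective, except that it may identify the two terminals, and such that the images of non-terminal vertices are unmarked and incident only with edges of the image.
We use the same letter for an occurrence and its image.

\begin{lemma}\label{LEM overlap}
Let $A$ and $B$ be occurrences in the same graph, with $A$ tight.
Suppose that $A$ has an edge in $B$ and an edge outside $B$.
Then either $A^\circ$ contains a terminal of $B$, or $A^\circ$ and $B^\circ$ have a common component.
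\end{lemma}

\begin{proof}
Suppose that $A^\circ$ contains no terminal of $B$.
The set $B^\circ$ is open and closed in the complement of the terminals of $B$.
So each component of $A^\circ$ is contained in $B^\circ$ or disjoint from $B$, and both kinds occur.
By tightness, each terminal of $A$ is incident with an edge in $B$ and an edge outside $B$, so it is a terminal of $B$.
A component of $A^\circ$ contained in $B^\circ$ is therefore open and closed in $B^\circ$.
\end{proof}

\subsection{Confluent Rules and Completions}\label{SUB confluence}

A \textbf{reduction} replaces an occurrence of some $X_c$ with an edge of color $c$.
Following \cite{T23}, the rules are \textbf{reduction-confluent} if reductions are confluent on the set of all unmarked graphs, up to isomorphism.

\begin{definition}\label{DEF completion}
A \textbf{move} is a pair $L\to L'$ of connected graphs with the same set of at most two terminals, such that $L^\circ$ is connected and some equivalence $L\to L'$ fixes the terminals.
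It is applied by replacing an occurrence of $L$ with $L'$.
A \textbf{completion} is a finite set of moves that includes all the reductions and is terminating and confluent on marked graphs.
\end{definition}

The rule added for the Airplane in \cite{T23} is a move with one terminal.

\begin{lemma}\label{LEM confluent tight}
If the rules are reduction-confluent, then reductions are confluent on marked graphs and the rules are tight.
\end{lemma}

\begin{proof}
Given a marked graph, attach complete graphs of distinct and very large orders at its marks, and then forget the marking.
An occurrence of $X_c$ cannot contain a new edge: both endpoints have large degree, so they would be the two terminals.
Thus the reductions of the new graph are those of the marked graph.
An isomorphism between two reducts preserves each complete graph and its attaching vertex.
This proves the first claim.

Suppose that a component $K$ of $X_c^\circ$ is not adjacent to $\tau$; the case of $\iota$ is symmetric.
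Let $A$ consist of the other edges of $X_c$.
Take marks $1,2,3$, a copy of $K$ with $\iota=1$, and two copies of $A$ with $(\iota,\tau)=(1,2)$ and $(1,3)$.
This graph has one reduction that creates a $c$-colored edge from $1$ to $2$, and another that creates such an edge from $1$ to $3$.
An edge joining two distinct marks lies in no occurrence of a replacement graph, so a common reduct contains both edges.
But after the first reduction only $|A|<|X_c|$ other edges remain, which is too few to create the second edge.
This contradiction shows that $X_c$ is tight.
\end{proof}

Confluence does not formally pass to symmetric graphs, since a move may overlap its own translates.
The next proof shows that it can fail only at finitely many graphs of each period.

\begin{theorem}\label{THM confluent}
If the rules are reduction-confluent or admit a completion, then the matching problem is solvable.
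\end{theorem}

\begin{proof}
We work with the reductions in the first case and with the completion in the second.
In both cases the system is terminating and confluent on marked graphs, and its left-hand sides are tight.
Let $\ell$ bound their number of edges.

A \textit{symmetric step} on $(\Gamma,\varphi)$ starts from an occurrence $O$ of a left-hand side such that each translate $\varphi^jO$ either equals $O$ as a morphism or shares no edge with it.
It applies the move at all the translates.
Symmetric steps terminate, and each of them is realized by a matching.
Expanding an orbit of edges is the inverse of a symmetric step.
So two symmetric graphs admit a matching exactly when they are joined by symmetric steps, their inverses and isomorphisms.

Since the $X_c$ are connected, equivalences preserve connected components.
By trying all bijections between orbits of components, we may assume that the automorphisms are transitive on components.
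Fix $N$ such that $\varphi^N$ and $\varphi'^N$ are trivial.
Both properties are preserved by symmetric steps and their inverses.
Let $\mathcal E$ be the finite set of symmetric graphs with these properties that have no marks and at most $2\ell N$ edges.

\smallskip
\textit{Claim. If $(\Gamma,\varphi)\notin\mathcal E$, any two symmetric steps on it lead to graphs with a common descendant.}

Let the steps be given by $O_1$ and $O_2$.
If no translate of $O_2$ shares an edge with $O_1$, the steps commute.
Otherwise we may assume that $O_1$ and $O_2$ share an edge.
They then have the same stabilizer, namely that of the edge.

Suppose that $O_2$ is the only one of its translates that shares an edge with $O_1$.
Then the translates of $O_1\cup O_2$ are pointwise equal or edge-disjoint.
Mark the vertices of $O_1\cup O_2$ that are marked in $\Gamma$ or incident with other edges.
Apply confluence to this marked graph, and repeat the resulting moves on all its translates.

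We may thus assume that $O_1$ shares edges with at least two translates of $O_2$, and consequently $O_2$ with at least two translates of $O_1$.
Lemma \ref{LEM overlap} then applies, in both directions, to each overlapping pair.
Suppose that no such pair has a common interior component.
Then each translate of $O_2$ that overlaps $O_1$ contains a terminal of $O_1$ in its interior.
These interiors are disjoint, so every terminal of $O_1$ is interior to a translate of $O_2$.
The same holds with the roles exchanged.
Hence the union of all the translates is an invariant union of components without marks, so $\Gamma\in\mathcal E$, which was excluded.

It remains to treat the case where $O_1^\circ$ and $O_2^\circ$ have a common component.
Then $O_1^\circ$ is disconnected, so we are working with reductions, and $O_1$ and $O_2$ are occurrences of some $X_c$ and $X_d$.
By tightness they have the same terminals.
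Mark these terminals in $O_1\cup O_2$.
An edge whose endpoints are marked lies in no occurrence of a tight replacement graph.
So the $d$-colored edge created by reducing $O_2$ survives in a common reduct.
After reducing $O_1$, that edge cannot be created from $O_2\setminus O_1$, which has fewer than $|X_d|$ edges.
Therefore it coincides with the edge created from $O_1$.
Thus $c=d$, and some isomorphism $\gamma\colon O_1\to O_2$ fixes the terminals.

No translate of $O_2$ contains a terminal of $O_1$ in its interior, since that vertex is a terminal of $O_2$.
By Lemma \ref{LEM overlap}, any translate of $O_2$ that overlaps $O_1$ has the same terminals as $O_1$.
So the interior components of the translates of $O_1$ and of $O_2$ form two families whose members are equal or disjoint.
Extend $\gamma$ equivariantly to a map from the first family to the second.
On a component that belongs only to the second family, iterate $\gamma^{-1}$ for as long as it is defined.
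Together with the identity elsewhere, this gives an automorphism of $\Gamma$ that commutes with $\varphi$, fixes the marks and sends $O_1$ to $O_2$.
The two steps therefore have isomorphic results, and the Claim is proved.

\smallskip
Let $\approx$ be the equivalence relation on irreducible symmetric graphs generated by relating any two descendants of one member of $\mathcal E$.
It is generated by a computable finite set of pairs.
We use well-founded induction, as in Newman's Lemma \cite{New}, to see that all irreducible descendants of any given graph are $\approx$-related.
This holds by definition for graphs in $\mathcal E$, and it follows from the Claim for the others.
Hence two symmetric graphs admit a matching if and only if their irreducible descendants are $\approx$-related, which is decidable.
\end{proof}

\begin{remark}
In \cite{T23} one may forget the direction of $c$-colored edges when $X_c$ has an automorphism exchanging its terminals.
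Reversing an orbit of such edges is realized by a matching.
The proofs above therefore hold under this convention too, for symmetric graphs in which no power of $\varphi$ inverts an edge.
\end{remark}

\begin{remark}\label{RMK disconnected}
We have read reduction-confluence as it is defined in \cite{T23}, over all graphs.
By Lemma \ref{LEM confluent tight}, this excludes the disconnected rules for $V$, the Houghton groups, $QV$, $QT$ and $QF$, for which confluence can only be meant on a restricted family of graphs.
The first three are groups of edge shifts.
For edge shifts, the matching problem amounts to one word problem in a commutative semigroup for each orbit length, as in \cite{T25}.
We do not revisit $QT$ and $QF$.
\end{remark}

\subsection{Bounded Crossings}\label{SUB crossings}

Throughout this Subsection the rules are tight, and $\Lambda$ denotes an expansion of $X_0$.
A \textbf{tile} of $\Lambda$ is an occurrence in $\Lambda$ of an expansion of a single edge.
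The \textbf{rank} of a subgraph $\Delta\subseteq\Lambda$, marked by its boundary, is the least number of edges of a marked graph equivalent to it.
Tiles have rank $1$.

\begin{definition}\label{DEF crossings}
Two tiles $A$ and $B$ of $\Lambda$ \textbf{cross} if they share an edge, neither contains the other, and $A\cup B\neq\Lambda$.
The system $\X$ has \textbf{bounded crossings} if there is $s\geq1$ such that $A\cap B$ and $A\setminus B$ have rank at most $s$ whenever $A$ and $B$ cross, in any expansion $\Lambda$.
\end{definition}

We first recognize single edges, by an argument in the style of Dehn's algorithm.

\begin{lemma}\label{LEM Dehn}
Suppose that $\X$ has bounded crossings.
Let $D$ be an edge, marked by its boundary, of an expansion of $X_0$ with at least two edges.
It is decidable whether a given marked graph $\Sigma$ is equivalent to $D$.
\end{lemma}

\begin{proof}
Put $b=r+2$, $n_0=bs+2$ and $n_1=r(n_0+b)+b$.
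Suppose that $\Sigma$ is equivalent to $D$ and that $|\Sigma|\geq n_0$.
We show that some subgraph $\Sigma_0\subseteq\Sigma$ with $n_0\leq|\Sigma_0|\leq n_1$ is equivalent to a graph with fewer than $n_0$ edges.
Here $\Sigma_0$ is marked by those of its vertices that are marked in $\Sigma$ or incident with other edges.

Substitute a common expansion $E$ of $\Sigma$ and $D$ for $D$.
This gives an expansion $\Lambda\neq E$ of $X_0$.
The edges of $\Sigma$ determine edge-disjoint tiles of $\Lambda$, which we call $\Sigma$-tiles.
The edge $D$ and its descendants, down to the edges of $E$, determine a tree of tiles, which we call $D$-tiles.

At most $b$ of the $\Sigma$-tiles have edges both inside and outside a given $D$-tile $C$.
Indeed, at most two contain a terminal of $C$ in their interior.
By Lemma \ref{LEM overlap}, each of the others contains one of the at most $r$ components of $C^\circ$.

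Let $C$ be a minimal $D$-tile containing at least $n_0$ of the $\Sigma$-tiles.
Each of its at most $r$ children contains fewer than $n_0$ of them, so $C$ contains at most $r(n_0+b)$.
Let $\Sigma_0$ consist of the edges of $\Sigma$ whose tiles share an edge with $C$.
Then $n_0\leq|\Sigma_0|\leq n_1$.
The part of $E$ that corresponds to $\Sigma_0$ is the union of $C$ and of at most $b$ subgraphs $B\setminus C$, where $B$ is a $\Sigma$-tile crossing $C$.
Replace each of these pieces with a graph that realizes its rank.
The marks of $\Sigma_0$ are boundary vertices of the pieces containing them, so they survive.
The result has at most $1+bs<n_0$ edges, as required.

Up to isomorphism there are finitely many pairs of marked graphs with at most $n_1$ edges.
We build into the algorithm the list of those that are equivalent.
Given $\Sigma$, use the list to replace subgraphs with smaller ones until fewer than $n_0$ edges remain, and reject if this becomes impossible.
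Then compare the result with $D$ using the list.
\end{proof}

Only finitely many marked graphs $D$ occur, so one algorithm serves for all of them.
It depends on a finite table, which we do not claim to compute from $\X$.

\begin{theorem}\label{THM crossings}
If the rules are tight and $\X$ has bounded crossings, then the matching problem of $\X$ is solvable.
\end{theorem}

\begin{proof}
Let $(\Gamma,\varphi)$ and $(\Gamma',\varphi')$ be given.
After expanding every edge once, Lemma \ref{LEM Dehn} applies to all their edges.
Suppose first that $\Gamma'$ is a whole expansion of $X_0$ and $\varphi'$ is trivial.
Counting components, a matching exists exactly when the same is true of $(\Gamma,\varphi)$.
We exclude this case from now on.

Say that a symmetric graph $(\Theta,\psi)$ \textit{refines} $(\Gamma,\varphi)$ if some matching sends each edge $e\in\Gamma$ onto a subgraph $\Theta_e$ of $\Theta$.
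This is decidable.
Indeed, run through the finitely many equivariant partitions $(\Theta_e)$ of $\Theta$ in which the stabilizer of $e$ fixes $\Theta_e$ pointwise.
For each, run through the equivariant injections that send the boundary vertices of the edges of $\Gamma$ to vertices of $\Theta$ and fix the marks.
Require that the boundary of $e$ be sent onto the set of vertices of $\Theta_e$ that are marked or shared with other parts.
Then test by Lemma \ref{LEM Dehn} whether $e$ and $\Theta_e$ are equivalent under this identification.
If all tests succeed, choose one equivalence for each orbit of edges and translate it to obtain a matching.

It now suffices to prove that, if a matching exists, then the two graphs have a common refinement with at most $s|\Gamma||\Gamma'|$ edges.
Take an equivariant common expansion $E$, viewed as a subgraph of an expansion $\Lambda$ of $X_0$ by means of $\Gamma'$.
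The edges $e\in\Gamma$ and $e'\in\Gamma'$ determine tiles $A_e$ and $B_{e'}$ of $\Lambda$.
The nonempty intersections $A_e\cap B_{e'}$ partition $E$.

If $A=A_e$ and $B=B_{e'}$ share an edge, then $A\cup B\neq\Lambda$.
Otherwise $E=\Lambda$, so $\varphi'$ is nontrivial.
The tiles $A$ and $B$ have the same stabilizer, which fixes $A\cup B$ pointwise and hence does not contain $\varphi'$.
So $\varphi'(A)$ is edge-disjoint from $A$ and lies in $B$, and likewise $\varphi'(B)\subseteq A$.
Then $\varphi'(A\cap B)\subseteq A\cap\varphi'(A)=\emptyset$, which is absurd.

Thus $A$ and $B$ are nested or they cross, and $A\cap B$ has rank at most $s$.
Its stabilizer fixes it pointwise.
We may therefore replace all the intersections, equivariantly, with graphs that realize their ranks.
This yields the desired refinement.
\end{proof}

Below, a graph is $2$-connected if it is connected, has at least two edges, and has no loops and no cut vertices.
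Condition (2) is the hypothesis under which Belk and Forrest prove that a rearrangement group is of type $F_\infty$ \cite[Section 4]{BF}.

\begin{corollary}\label{COR classes}
The conjugacy problem and the conjugacy search problem of $G_\X$ are solvable under each of the following conditions.
\begin{enumerate}
\item The rules are tight, and $G_\X$ has finitely many orbits on quadruples of vertices.
\item The replacement graphs are connected with terminals of degree $1$, and for each $m$ only finitely many graphs equivalent to $X_0$ contain fewer than $m$ occurrences of replacement graphs.
\item The base graph and all replacement graphs are $2$-connected.
\end{enumerate}
\end{corollary}

\begin{proof}
The rules are tight in all three cases, so it suffices to bound crossings.
Let $A$ and $B$ cross in $\Lambda$, and let $\Delta$ be $A\cap B$ or $A\setminus B$.
The boundary of $\Delta$ lies among the at most four terminals of $A$ and $B$.

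(1) Fix four vertices and an expansion $\Lambda_0$ containing them.
A clopen set whose boundary lies among these vertices is a union of interior components of the first expansions of the edges of $\Lambda_0$.
So there are finitely many such sets.
Hence the possible $\Delta$ fall into finitely many $G_\X$-orbits, and rank is constant on orbits.

(2) Replace $\Delta$ and its complement with graphs that realize their ranks.
This gives a graph $\Lambda'$ equivalent to $X_0$.
An occurrence of a replacement graph in $\Lambda'$ that avoids $\partial\Delta$ would lie on one side and could be reduced, against minimality.
Expansions do not change the degrees of existing vertices, so the degrees in $\Lambda'$ are bounded in terms of $\X$.
Hence the number of occurrences in $\Lambda'$ is bounded, and there are finitely many possibilities for $\Lambda'$.

(3) The graphs $\Lambda$, $A$ and $B$ are $2$-connected.
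In a $2$-connected graph, a proper nonempty subgraph has at least two boundary vertices.
Applying this to $A\cap B$ inside $A$ and inside $B$, we see that each tile contains both terminals of the other.
Applying it to $A\cup B$ inside $\Lambda$, we see that the two tiles have the same terminals.
So $\Delta$ is a union of components of $A^\circ$, and its rank is at most $r$.
\end{proof}

For instance, take one color, and let the replacement graph consist of the two paths $\iota\to x\leftarrow\tau$ and $\iota\to y\to\tau$.
It is $2$-connected, but the rule is not reduction-confluent.
To see this, add a third path $\iota\leftarrow z\leftarrow\tau$ and mark $\iota$ and $\tau$: the resulting graph has two different irreducible reducts.

\subsection{Linear Rules}\label{SUB linear}

Suppose that each $X_c$ is a directed path from $\iota$ to $\tau$, spelling a word $w_c$.
Two directed paths are equivalent exactly when their words are equal in the semigroup $S=\langle\,\mathrm C\mid c=w_c\,\rangle$.

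\begin{proposition}\label{PROP linear}
If $S$ has solvable word problem and equivalence of directed cycles is decidable, then the matching problem is solvable for every base graph.
\end{proposition}

\begin{proof}
Call a vertex special if it is marked, or if its in-degree or out-degree differs from $1$.
Expansions create no special vertices, and matchings preserve them.
They cut a graph into directed paths and directed cycles, the latter being the components without special vertices.
Try all equivariant bijections between the special vertices, paths and cycles of the two graphs that respect incidence and marks.
The stabilizer of a path fixes it pointwise, so two orbits of paths are matched when their words are equal in $S$.
The first power of $\varphi$ that preserves a cycle rotates it by a rational fraction of its length.
Two corresponding orbits of cycles are matched exactly when these fractions agree and the quotient cycles are equivalent.
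\end{proof}

\begin{corollary}
For the rules $\red\to\red\blue\blue\red$ and $\blue\to\blue\red\red\blue$ considered at the end of \cite{T23}, the conjugacy problem is solvable for every base graph.
\end{corollary}

\begin{proof}
Define the weight of a word by counting $1$ for each $\red$, $-2$ for each $\blue$ and $3$ for each factor $\blue\blue$.
The first letter, the last letter and the weight are invariants in $S$.
Reducing $\red\blue\blue\red\red\blue$ and $\blue\red\red\blue\blue\red$ in two ways gives $\red\blue\blue=\red\red\blue$ and $\blue\blue\red=\blue\red\red$.
Hence $\red\red\blue\red=\red\blue\red\red=\red$.
So every word that begins and ends with $\red$ equals $\red^n$ or $(\red\blue)^n\red$ for some $n\geq1$, and these have the distinct weights $n$ and $1-n$.
A word $w$ that begins with $\blue$ equals $\blue\red(\red w)$, and one that ends with $\blue$ equals $(w\red)\red\blue$.
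Thus the three invariants determine an element of $S$.
Every cycle expands to one containing $\red\red$, and can be cut between these two letters.
So cycles are classified by their weight, with the factors $\blue\blue$ counted cyclically.
\end{proof}

\section{A Finitely Generated Group with Unsolvable Conjugacy Problem}\label{SEC unsolvable}

We build the replacement system in Subsection \ref{SUB construction}, prove finite generation in Subsection \ref{SUB generation} and encode a word problem in Subsection \ref{SUB encoding}.
The rules are a variant of those of Golan-Polak and Sapir \cite{GPS}, which rest on \cite{CMR}.
The encoding by fixed arcs goes back to \cite[Example 15.22]{GS}.
What we add is finite generation, obtained by working on the circle and starting from an aspherical presentation.

\subsection{The Replacement System}\label{SUB construction}

Collins and Miller \cite{CM} gave a finite presentation with aspherical presentation complex and unsolvable word problem.
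Wedging the complex with circles, or with products of two three-petalled roses, preserves both properties.
We may therefore fix such a presentation with as many relators as generators,
\[ Q=\langle a_1,\dots,a_n\mid\rho_1,\dots,\rho_n\rangle. \]
Add a letter $a_0$, and put $E=a_1\cdots a_na_0$ and $a_{n+1}=a_0$.
In the free group $\langle a_0,\dots,a_n\mid E\rangle$, the inverse of each letter is a positive word.
So we can choose positive words $v_i$ equal to $a_{i+1}^{-1}\rho_ia_ia_0^{-1}$ in that group.
Define
\[ w_0=Ea_0,\qquad w_i=a_{i+1}v_ia_0\quad(1\leq i\leq n), \]
and let $\mathcal P$ be the presentation $\langle a_0,\dots,a_n\mid a_i=w_i\rangle$.

\begin{lemma}\label{LEM group}
The semigroup $S$ presented by $\mathcal P$ is the group $Q$, with identity $E$.
The presentation complex of $\mathcal P$ is aspherical.
\end{lemma}

\begin{proof}
The first relation gives $a_0\in a_1S$, and the others give $a_i\in a_{i+1}S$.
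So $aS=S$ for every letter $a$, and hence for every $a\in S$.
Since $Ea_0=a_0$ and $S=a_0S$, the element $E$ is a left identity.
Every $w_i$ ends with $a_0$, so $S=Sa_0$.
Choose $t$ with $a_0t=E$.
Then $a_0(ta_0)=a_0$, so $ta_0$ is a right identity and equals $E$.
Thus $S$ is a monoid with right inverses, that is, a group.
It is therefore the group presented by $\mathcal P$.

The $1$-skeleton of the presentation complex, together with the cell of $a_0=w_0$, is homotopy equivalent to the rose on $a_1,\dots,a_n$.
In this subcomplex the other attaching maps are homotopic to $\rho_1,\dots,\rho_n$.
So the complex is homotopy equivalent to that of $Q$.
\end{proof}

Let $\X$ have colors $a_0,\dots,a_n$.
Its replacement graphs are the directed paths $w_i$, and its base graph is the directed cycle $E$.
The limit space is a circle on which $G=G_\X$ acts preserving orientation.
Cells are arcs, and vertices are dense.
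An arc $[x,y]$ between vertices is a union of cells, so it has a \textbf{label} $\ell(x,y)\in Q$.
Labels are preserved by $G$.
The label of the whole circle, read from any vertex, is trivial.

Paths with the same label are equivalent, so Remark \ref{RMK gluing} gives the following principle.
\begin{itemize}
\item[($*$)] Let two cyclically ordered tuples of vertices cut the circle into arcs whose labels agree, except possibly for one corresponding pair.
Then those labels agree too, and some element of $G$ maps one tuple to the other.
It can be chosen to be any prescribed equivalence on each arc.
\end{itemize}

For a subgroup $H\leq G$ and an open arc $J$, let $H_J$ be the group of elements of $H$ supported in a compact subset of $J$.
Arcs are always proper subsets of the circle.

\begin{lemma}\label{LEM no fixed}
The group $G_J$ fixes no point of $J$.
\end{lemma}

\begin{proof}
Let $[x,x']$ be a cell and $q\in Q$.
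The color of the cell equals, in $S$, a word for $q$ followed by a nonempty word.
So the interior of the cell contains a vertex $z$ with $\ell(x,z)=q$.
Given $y\in J$, we can thus choose vertices $x<z<y<z'<x'$ in $J$ with $\ell(x,z)=\ell(x,z')$.
By ($*$), some element supported in $[x,x']$ sends $z$ to $z'$, and it moves $y$.
\end{proof}

The first letters of the $w_i$ permute the colors cyclically, and each $w_i$ ends with $a_0$.
So on each side of a vertex there are arbitrarily small cells of color $a_0$ having that vertex as an endpoint.
By ($*$), some element of $G$ fixes the vertex and contracts a neighborhood of it.

Asphericity enters through the following result of Guba and Sapir \cite[Theorem 11.3]{GS}; see also \cite[Proposition 3.24]{Gen}.
A diagram in the diagram group $D(\mathcal P,w)$ is represented by a sequence of applications $ua_iv\leftrightarrow uw_iv$ of the relations, leading from $w$ to $w$.
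Let $\alpha$ send it to the formal sum of the triples $\pm(u,i,v)$, where the sign records the direction and $u,v$ are read in the monoid presented by $\mathcal P$.
Then $\alpha$ is a homomorphism whose kernel is the commutator subgroup of $D(\mathcal P,w)$.

\begin{lemma}\label{LEM perfect}
Let $I$ be a closed arc between vertices, and let $g\in G$ be supported in a compact subset of its interior.
Then $g$ is a product of commutators of elements of $G$ supported in $I$.
\end{lemma}

\begin{proof}
Subdivide $I$ into cells, spelling a word $w$, so that $g$ is the identity on the first and last cell.
Each diagram in $D(\mathcal P,w)$ determines a self-equivalence of the path $w$.
This gives a homomorphism from $D(\mathcal P,w)$ to the group of elements supported in $I$.
The element $g$ is the image of a diagram $\Delta$ in which all the words $u$ and $v$ are nonempty.
Thus $u,v\in Q$, and $v=a_i^{-1}u^{-1}w$ is determined by $u$ and $i$.

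So $\alpha(\Delta)$ can be identified with the cellular $2$-chain $\sum\pm(u,i)$ in the universal cover of the presentation complex.
Lift the successive words of $\Delta$ to paths starting at the identity.
Each application of a relation changes the path by the boundary of the corresponding $2$-cell, and the first and last paths coincide.
So the chain is a cycle.
It vanishes because the cover is contractible and $2$-dimensional.
Hence $\Delta$ lies in the commutator subgroup.
\end{proof}

\subsection{Finite Generation}\label{SUB generation}

We choose a finitely generated subgroup $H$ and show that it can imitate any element of $G$ along an arc.
The strategy is close to that of Golan's work on the generation problem in $F$ \cite{Gol}, and it ends with the classical double commutator trick.

\begin{lemma}\label{LEM local}
There is a finitely generated subgroup $H\leq G$, transitive on vertices, such that:
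\begin{enumerate}
\item for every $g\in G$ and every point $y$, some element of $H$ agrees with $g$ near $y$;
\item for every open arc $J$, the group $H_J$ fixes no point of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_i$ be the cell of the base graph with color $a_i$, and let $o$ be the origin of $C_0$.
We select the generators in four steps.

First, for each child of each $C_i$, say of color $a_j$, use ($*$) to choose an element that maps $C_j$ canonically onto it.
By induction on length, $H$ then maps $C_j$ canonically onto any cell of color $a_j$.
This gives transitivity on vertices.
It also gives (1) when $y$ is not a vertex.

Second, the germ of an element fixing $o$ is determined by the changes of length on the two sides of $o$.
These germs thus form a subgroup of $\mathbb Z^2$, and we add elements whose germs generate it.
By transitivity, (1) now holds at vertices.

Third, by (1) some $k\in H$ fixes $o$ and contracts an open arc $U\ni o$ to it.
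By Lemma \ref{LEM no fixed}, we can add an element $t\in G_U$ that moves $o$.
The conjugates $k^jtk^{-j}$ move $o$ and have arbitrarily small support.
So no vertex of $J$ is fixed by $H_J$.

Fourth, call the \textit{middle} of a cell the union of its grandchildren that contain neither of its endpoints.
By Lemma \ref{LEM no fixed} and compactness, we can add finitely many elements supported in $C_i$ with no common fixed point in the middle of $C_i$, for each $i$.
If $y$ is not a vertex, its address does not eventually select only first children or only last children.
So $y$ lies in the middle of arbitrarily small cells.
Conjugating the new generators into such a cell inside $J$ gives an element of $H_J$ that moves $y$.
\end{proof}

By (2), every orbit of $H_J$ in $J$ accumulates at both ends of $J$.

\begin{lemma}\label{LEM dense}
For every $g\in G$ and every closed arc $I$, some element of $H$ agrees with $g$ on $I$.
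\end{lemma}

\begin{proof}
By Lemma \ref{LEM local}(1), we can subdivide $I$ by points $y_0<\dots<y_m$ so that $g$ agrees with an element of $H$ on a neighborhood of each $[y_i,y_{i+1}]$.
Suppose inductively that $k\in H$ agrees with $g$ near $[y_0,y_i]$, where $1\leq i<m$.
Let $k'\in H$ agree with $g$ near $[y_i,y_{i+1}]$, and put $l=k^{-1}k'$.

Let $L$ be the open arc complementary to $[y_0,y_i]$.
It is preserved by $k^{-1}g$.
Choose $z<z'$ in $L$, beyond $y_{i+1}$, such that $l=k^{-1}g$ on $[y_i,z']$.
Since $l$ is the identity near $y_i$, some $t\in H_{(y_i,z')}$ moves $z$ so close to $y_i$ that $l$ is the identity on $[y_i,t(z)]$.
Then
\[ l'=l\,t^{-1}l^{-1}t \]
agrees with $l$ on $[y_i,z]$.
Both $t$ and $lt^{-1}l^{-1}$ are supported in compact subsets of $L$, so $l'$ is the identity near $[y_0,y_i]$.
Hence $kl'\in H$ agrees with $g$ near $[y_0,y_{i+1}]$.
\end{proof}

\begin{proposition}\label{PROP fg}
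We have $H=G$. In particular, $G$ is finitely generated.
\end{proposition}

\begin{proof}
Let $g_1,g_2\in G$ be supported in a closed arc $I$.
Choose an open arc $J\supset I$ whose closure is not the whole circle.
By Lemma \ref{LEM dense}, each $g_i$ agrees on $J$ with an element of $H$, so it normalizes $H_J$.
Choose $t\in H_J$ with $t(I)\cap I=\emptyset$, and write $[a,b]=aba^{-1}b^{-1}$.
Then $[g_1,t]\in H_J$, and so $[[g_1,t],g_2]\in H_J$.
The element $tg_1^{-1}t^{-1}$ is supported in $t(I)$, so it commutes with $g_1$ and $g_2$.
Therefore $[g_1,g_2]=[[g_1,t],g_2]\in H$.

By Lemma \ref{LEM perfect}, $H$ contains every element of $G$ that is the identity on some open arc.
By Lemma \ref{LEM local}(1), every element of $G$ is the product of an element of $H$ and an element of this kind.
\end{proof}

\subsection{Encoding the Word Problem}\label{SUB encoding}

\begin{theorem}\label{THM unsolvable}
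The rearrangement group $G$ is finitely generated, acts transitively on vertices, and has unsolvable conjugacy problem.
\end{theorem}

\begin{proof}
Only the last assertion remains to be proved.
If $g\in G$ is nontrivial, the interior of its fixed set consists of finitely many open arcs between vertices.
This is because a canonical map that fixes an open set is the identity.
The multiset of the labels of these arcs is a conjugacy invariant.

Fix a self-equivalence $t$ of the path $E$ that is contracting at both ends.
To obtain one, map a small cell at each end canonically onto a proper subcell of the same color, and note that the remaining paths have equal labels.
Let $\mathcal L$ be the multiset of labels of the components of the interior of the fixed set of $t$.

Given a nonempty positive word $u$, compute a nonempty positive word $\bar u$ representing $u^{-1}$.
The cycle $EuE\bar u$ has trivial label, so a search finds an equivalence between it and $X_0$.
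Consider the self-equivalence of this cycle that acts as $t$ on the two copies of $E$ and as the identity on $u$ and $\bar u$.
Transport it to an element $f_u\in G$.
A further search expresses $f_u$ as a word in the generators.

The invariant of $f_u$ consists of two copies of $\mathcal L$ together with $u$ and $u^{-1}$.
So if $f_u$ is conjugate to $f_E$, then $u=1$ in $Q$.
Conversely, if $u=1$, then the paths $u$ and $\bar u$ are equivalent to $E$ and $\bar E$, and these equivalences extend by the identity to a conjugator.
Thus a solution of the conjugacy problem of $G$ would solve the word problem of $Q$.
\end{proof}

\subsection{Further Questions}

We have only shown that solvability of the matching problem is sufficient, and we do not know a condition on $\X$ that is also necessary.
Two cases seem especially worth deciding.
The first is that of finitely presented rearrangement groups.
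Golan \cite{Gol26} proved that a finitely presented closed subgroup of $F$ with finitely many orbits on the dyadic rationals is oligomorphic.
A similar theorem for tight rules would combine with Corollary \ref{COR classes}(1) to solve the conjugacy problem in the corresponding groups.
The second is that of systems with a single color, since the construction of this Section needs many colors.

\end{document}
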